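\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cc{\mathfrak c}
\newcommand\Bcal{\mathcal B}
\newcommand\Ecal{\mathcal E}
\newcommand\Ucal{\mathcal U}
\newcommand\Vcal{\mathcal V}
\newcommand\bS{\mathbf S}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
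\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[On the number of maximal subgroups]{On the number of maximal subgroups of homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the homeomorphism group of the Cantor set has $2^{2^{\aleph_0}}$ maximal subgroups. This answers a question of Bardyla, Elliott and P\'eresse. The same count holds for the homeomorphism and diffeomorphism groups of closed manifolds, for the holomorphic automorphism group of $\C^n$ with $n\geq2$, and for the automorphism group of every $\omega$-categorical structure. For a connected Lie group, it holds exactly when the group is not solvable.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

In this paper, we count the maximal subgroups of several classical transformation groups. A \emph{maximal subgroup} is a subgroup which is maximal among all proper subgroups, closed or not. Set $\cc=2^{\aleph_0}$. The groups that we consider have cardinality $\cc$, so that they have at most $2^{\cc}$ subgroups. We show that their maximal subgroups already reach this bound.

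\begin{theoremintro}\label{thm:main}
Each of the following groups has exactly $2^{\cc}$ maximal subgroups.
\begin{enumerate}
\item The group $\Homeo(2^{\N})$ of homeomorphisms of the Cantor set.
\item The group $\Homeo(M)$, where $M$ is a topological manifold.
\item The group $\Diff^r(M)$, where $M$ is a closed smooth manifold and $1\leq r\leq\infty$, and the subgroup of $\Diff^\infty(M)$ preserving a symplectic form, a contact structure or, if $\dim M\geq2$, a volume form.
\item The group of holomorphic automorphisms of $\C^n$, where $n\geq2$.
\item The automorphism group of a countably infinite $\omega$-categorical structure.
\end{enumerate}
\end{theoremintro}

Here, manifolds are nonempty, second countable, without boundary and of positive dimension. No set-theoretic hypothesis beyond ZFC is used.

The model for this statement is the symmetric group $\Sym(\N)$. The stabilizer of an ultrafilter on $\N$ is a maximal subgroup of $\Sym(\N)$, and there are $2^{\cc}$ such stabilizers \cite{Ric67,MN90}. For maximal subgroups of infinite-dimensional linear groups, see \cite{Mac92}. Recently, Bardyla, Elliott and P\'eresse \cite{BEP} obtained $2^{\cc}$ maximal subgroups in the homeomorphism groups of $\Q$, of $\N^{\N}$, of $\N\times2^{\N}$, of the ordinal $\omega^2$ and of the Sorgenfrey line. Their construction starts from a partition of the space into infinitely many clopen copies of itself, and so it applies neither to compact spaces nor to connected ones. For the Cantor set, they note that the point stabilizers give $\cc$ maximal subgroups, and they ask for the exact number \cite[Section 2]{BEP}.

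The first item of Theorem~\ref{thm:main} answers their question. Our proof gives the following more precise result.

\begin{corollaryintro}\label{cor:cantor}
Every countable subgroup of $\Homeo(2^{\N})$ lies in $2^{\cc}$ pairwise non-isomorphic dense maximal subgroups.
\end{corollaryintro}

In place of a clopen partition, we use a sequence $(D_n)_{n\in\N}$ of countable dense subsets in general position. For $A\subseteq\N$, let $H_A$ be the group of transformations that preserve $D_n$ for all $n\in A$. The main point is that the whole group equals $H_AH_BH_A$ as soon as $A$ and $B$ are disjoint (Proposition~\ref{prop:product}). Each ultrafilter $\Ucal$ on $\N$ then provides a proper subgroup $\bigcup_{A\in\Ucal}H_A$, and no two of these lie in a common proper subgroup.

\medskip

Section~\ref{section:prelim} contains a counting principle and describes the actions to which our method applies. Theorem~\ref{thm:main} and Corollary~\ref{cor:cantor} are proved in Section~\ref{section:colourings}, as consequences of a general statement on Polish groups (Theorem~\ref{thm:general}).

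In Section~\ref{section:Lie}, we turn to finite-dimensional groups. Margulis and Soifer \cite{MS81} proved that a finitely generated linear group has a maximal subgroup of infinite index if and only if it is not virtually solvable, and that it has then uncountably many. We establish a counterpart for Lie groups.

\begin{theoremintro}\label{thm:Lie}
Let $G$ be a connected real Lie group.
\begin{enumerate}
\item If $G$ is solvable, then all its maximal subgroups are closed. In particular, there are at most $\cc$ of them.
\item If $G$ is not solvable, then it has exactly $2^{\cc}$ maximal subgroups.
\end{enumerate}
\end{theoremintro}

\section{Preliminaries: Polish groups and their actions}\label{section:prelim}

A topological group is \emph{Polish} if it is separable and completely metrizable. Such a group has at most $\cc$ elements and at most $\cc$ closed subsets. Since a maximal subgroup is either closed or dense, a Polish group with $2^{\cc}$ maximal subgroups has $2^{\cc}$ dense ones.

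\subsection{A counting principle}

The following way of producing many maximal subgroups is familiar from the case of linear groups \cite{MS81,GM16}.

\begin{lemma}\label{lem:count}
Let $(F_i)_{i\in I}$ be a family of proper subgroups of a group $G$ with the two following properties.
\begin{enumerate}
\item For each $i$, there is an element $t_i\in G$ such that $\langle F_i,t_i\rangle=G$.
\item We have $\langle F_i,F_j\rangle=G$ whenever $i\neq j$.
\end{enumerate}
Then there are pairwise distinct maximal subgroups $M_i$ of $G$ with $F_i\subseteq M_i$.
\end{lemma}

\begin{proof}
Since $F_i$ is proper, it does not contain $t_i$. By Zorn's lemma, some subgroup $M_i$ is maximal among those that contain $F_i$ but not $t_i$. Any larger subgroup contains $t_i$ and is thus equal to $G$. Hence $M_i$ is a maximal subgroup. By (2), it contains no $F_j$ with $j\neq i$.
\end{proof}

\subsection{Two kinds of actions}

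If a group $G$ acts on a set $X$, we write $G_E$ for the pointwise stabilizer of a subset $E\subseteq X$.

\begin{definition}\label{def:mobile}
An action of a Polish group $G$ on a nonempty set $X$ is \emph{mobile} if the following conditions hold.
\begin{enumerate}
\item The stabilizer of each point is closed in $G$.
\item There is a countable family $\Bcal$ of uncountable subsets of $X$ such that $(U\cap G_E)x$ contains a member of $\Bcal$, for every neighbourhood $U$ of the identity, every finite set $E\subseteq X$ and every $x\in X\setminus E$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:mobile}
Suppose that $G$ acts continuously on a nonempty Polish space $X$ without isolated points, and that each set $(U\cap G_E)x$ as above is a neighbourhood of $x$. Then the action is mobile. Indeed, nonempty open subsets of $X$ are uncountable, and we may take for $\Bcal$ any countable basis of nonempty open sets.
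\end{remark}

The second kind of action concerns a countably infinite set $X$. We endow $\Sym(X)$ with the topology of pointwise convergence. Given a subgroup $G$ of $\Sym(X)$ and a finite set $E\subseteq X$, the \emph{algebraic closure} $\acl(E)$ is the union of the finite orbits of $G_E$.

\begin{definition}\label{def:finite}
Let $G$ be a closed subgroup of $\Sym(X)$, where $X$ is countably infinite. Its action \emph{has finite closures} if $\acl(E)$ is finite for every finite set $E\subseteq X$.
\end{definition}

In that case, $G_{\acl(E)}$ has finite index in $G_E$, so that $\acl(\acl(E))=\acl(E)$. We shall need Neumann's separation lemma \cite{Neu76}: if a group acts on a set with no finite orbit, and if $P$ and $Q$ are finite subsets, then some element $u$ of the group satisfies $uP\cap Q=\emptyset$.

\section{Subgroups preserving a colouring}\label{section:colourings}

The aim of this section is to prove and apply the following result.

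\begin{theorem}\label{thm:general}
Let $G$ be a Polish group which admits a mobile action or an action with finite closures. Then $G$ has exactly $2^{\cc}$ maximal subgroups. In the first case, every countable subgroup of $G$ lies in $2^{\cc}$ dense maximal subgroups.
\end{theorem}

We fix such an action of $G$ on a set $X$. The next conventions allow us to treat both cases at once.

\begin{notation}
If the action is mobile, we let $\Ecal$ be the family of all finite subsets of $X$ and we set $E_0=\emptyset$. We also fix a complete metric $d$ defining the topology of $G$, and a countable subgroup $\Gamma$ of $G$.

If the action has finite closures, we let $\Ecal$ be the family of finite sets $E$ with $\acl(E)=E$ and we set $E_0=\acl(\emptyset)$. We put $d=0$, so that all conditions on distances below are vacuous.

In both cases, the family $\Ecal$ is $G$-invariant, every finite set lies in one of its members, and $E_0$ is a $G$-invariant member of $\Ecal$.
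\end{notation}

\subsection{Construction of a generic colouring}

A \emph{colour} is a finite subset of $\N$, possibly empty. A \emph{colouring} of a set is a map from that set to the set of colours. Thus, a colouring $c$ of $X$ encodes the sets $D_n=\{x\in X\mid n\in c(x)\}$ of the introduction.

\begin{lemma}\label{lem:colouring}
There are a colouring $c$ of $X$ and a countable set $D\subseteq X$, with $D=X$ in the case of finite closures, such that the following assertions hold.
\begin{enumerate}
\item Every colour occurs, and $c(x)=\emptyset$ if $x\in E_0$ or $x\notin D$.
\item Let $g\in G$ and $\varepsilon>0$. Let $E\subseteq E'$ be members of $\Ecal$ and let $s$ be a colouring of $E'\setminus E$. Then there is $g'\in G$ such that
\[ d(g,g')<\varepsilon,\qquad g'|_E=g|_E,\qquad c(g'x)=s(x)\ \text{ for all } x\in E'\setminus E.\]
\item In the mobile case, $c$ is $\Gamma$-invariant.
\end{enumerate}
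\end{lemma}

\begin{proof}
Suppose first that the action is mobile. Enumerate as $(B_k,s_k)_{k\in\N}$ all pairs formed by a member of $\Bcal$ and a colour. Since $B_k$ is uncountable, we can choose inductively a point $x_k\in B_k$ outside $\Gamma x_0\cup\dots\cup\Gamma x_{k-1}$. Let $D$ be the union of the orbits $\Gamma x_k$. Set $c=s_k$ on $\Gamma x_k$ and $c=\emptyset$ outside $D$. Then (1) and (3) hold, and
\begin{equation}\label{eq:generic}
\text{every member of $\Bcal$ contains points of every colour.}
\end{equation}
We deduce (2) from \eqref{eq:generic} alone. By adding one point at a time, we may assume that $E'=E\cup\{x\}$ with $x\notin E$. The set $U=\{u\in G\mid d(g,ug)<\varepsilon\}$ is a neighbourhood of the identity, and $gx\notin gE$. Hence $(U\cap G_{gE})gx$ contains a member of $\Bcal$. So there is $u\in U\cap G_{gE}$ with $c(ugx)=s(x)$, and we take $g'=ug$.

Suppose now that the action has finite closures. There are countably many triples $(E,E',s)$ as in (2). We give the colour $\emptyset$ to the points of $E_0$, and we then treat these triples one after the other. When we reach $(E,E',s)$, only finitely many points have been coloured. The group $G_E$ has no finite orbit on $X\setminus E$. By the separation lemma, there is $u\in G_E$ such that no point of $u(E'\setminus E)$ has been coloured yet. We set $c(ux)=s(x)$ for $x\in E'\setminus E$. At the end, all remaining points receive the colour $\emptyset$.

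To check (2), let $u$ be the element chosen for the triple $(gE,gE',s\circ g^{-1})$ and take $g'=ug$. Finally, every colour occurs because $X$ is infinite, so that some member of $\Ecal$ strictly contains $E_0$.
\end{proof}

From now on, $c$ and $D$ are fixed. We will argue by back and forth, as in the classical proofs of countable dense homogeneity (see \cite{Ben72}). Assertion (2) above provides the forward step. The next two lemmas provide the backward step and the passage to the limit.

\begin{lemma}\label{lem:back}
Let $g,h\in G$ and $\varepsilon>0$. Let $E,Y\in\Ecal$ be such that $gE\subseteq Y$, and let $s$ be a colouring of $Y\setminus gE$. Then there is $g'\in G$ such that
\[ d(g,g')<\varepsilon,\qquad g'|_E=g|_E,\qquad c(hg'^{-1}y)=s(y)\ \text{ for all } y\in Y\setminus gE.\]
Moreover, $g'^{-1}Y$ is a member of $\Ecal$ containing $E$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:colouring}(2) to $f=hg^{-1}$ and to $gE\subseteq Y$. This gives an element $f'$ which agrees with $f$ on $gE$ and satisfies $c(f'y)=s(y)$ on $Y\setminus gE$. Set $g'=f'^{-1}h$. If $f'$ has been taken close enough to $f$, then $d(g,g')<\varepsilon$. For $x\in E$, we have $f'gx=hx$, that is, $g'x=gx$. The other assertions are immediate.
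\end{proof}

\begin{lemma}\label{lem:limit}
Let $E_0\subseteq E_1\subseteq\cdots$ be members of $\Ecal$ and let $g_0,g_1,\ldots$ be elements of $G$ such that
\[ g_{k+1}|_{E_k}=g_k|_{E_k}\quad\text{and}\quad d(g_k,g_{k+1})<2^{-k-1}\varepsilon\quad\text{for all }k.\]
Suppose that $D$ is contained both in $\bigcup_kE_k$ and in $\bigcup_kg_kE_k$. Then there is $g\in G$ such that $d(g_0,g)\leq\varepsilon$ and $g|_{E_k}=g_k|_{E_k}$ for all $k$. Moreover, $c(x)=c(gx)=\emptyset$ for every $x\notin\bigcup_kE_k$.
\end{lemma}

\begin{proof}
In the mobile case, the sequence $(g_k)$ is Cauchy, and we let $g$ be its limit. The coset $g_kG_{E_k}$ is closed and contains $g_l$ for all $l\geq k$, so it contains $g$. In the case of finite closures, we have $D=X$. The union $g$ of the maps $g_k|_{E_k}$ is then a permutation of $X$, and it belongs to $G$ because $G$ is closed.

Let $x\notin\bigcup_kE_k$. Then $gx$ lies outside $\bigcup_kgE_k=\bigcup_kg_kE_k$. Hence neither $x$ nor $gx$ belongs to $D$.
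\end{proof}

\begin{proposition}\label{prop:permute}
For every permutation $\pi$ of $\N$, there is an element $g\in G$ such that $c(gx)=\pi(c(x))$ for all $x\in X$. In the mobile case, such elements are dense in $G$.
\end{proposition}

\begin{proof}
Call a pair $(g,E)\in G\times\Ecal$ good if $c(gx)=\pi(c(x))$ for all $x\in E$. For any $g_0\in G$, the pair $(g_0,E_0)$ is good. Let $(g,E)$ be good and let $z\in D$.

Choose $E'\in\Ecal$ containing $E\cup\{z\}$. Lemma~\ref{lem:colouring}(2), with $s(x)=\pi(c(x))$, gives a good pair $(g',E')$ such that $z\in E'$. Alternatively, choose $Y\in\Ecal$ containing $gE\cup\{z\}$. Lemma~\ref{lem:back}, with $h=1$ and $s(y)=\pi^{-1}(c(y))$, gives a good pair $(g',E')$, where $E'=g'^{-1}Y$, such that $z\in g'E'$.

In both steps, $E'$ contains $E$, the element $g'$ agrees with $g$ on $E$, and $d(g,g')$ is as small as we wish. Starting from $(g_0,E_0)$, we perform both steps for each point of $D$ in turn. Lemma~\ref{lem:limit} then gives a suitable element at distance at most $\varepsilon$ from $g_0$, for any prescribed $\varepsilon>0$.
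\end{proof}

\subsection{A product decomposition}

For a subset $A$ of $\N$, we set $c_A(x)=c(x)\cap A$ and we consider the subgroup
\[ H_A=\{g\in G\mid c_A(gx)=c_A(x)\text{ for all }x\in X\}.\]
Note that $H_A\subseteq H_{A'}$ whenever $A'\subseteq A$. The next statement plays the role that the generation of symmetric groups by subgroups with overlapping supports plays in \cite{DNT86,MN90}.

\begin{proposition}\label{prop:product}
If $A$ and $B$ are disjoint subsets of $\N$, then $G=H_AH_BH_A$.
\end{proposition}

\begin{proof}
Let $h\in G$. We construct $a,b\in G$ such that the equalities
\begin{equation}\tag{$\ast$}\label{eq:star}
c_A(ax)=c_A(x),\qquad c_B(bx)=c_B(ax),\qquad c_A(hx)=c_A(bx)
\end{equation}
hold for all $x\in X$. They say that $a\in H_A$, $ba^{-1}\in H_B$ and $hb^{-1}\in H_A$. As $h=(hb^{-1})(ba^{-1})a$, this will prove the proposition.

Call a triple $(a,b,E)\in G\times G\times\Ecal$ good if \eqref{eq:star} holds for all $x\in E$. The triple $(1,1,E_0)$ is good, since $E_0$ is invariant and its points have the empty colour. An \emph{extension} of a good triple $(a,b,E)$ is a good triple $(a',b',E')$ with $E\subseteq E'$, $a'|_E=a|_E$ and $b'|_E=b|_E$. Given $z\in D$, we describe three extensions. In each of them, $d(a,a')$ and $d(b,b')$ can be made arbitrarily small.

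\medskip
\underline{Step 1:} an extension such that $z\in E'$ and $h^{-1}z\in E'$.

Choose $E'\in\Ecal$ containing $E\cup\{z,h^{-1}z\}$. By Lemma~\ref{lem:colouring}(2), applied once to $a$ and once to $b$, we can arrange that
\[ c(a'x)=c_A(x)\quad\text{and}\quad c(b'x)=c_A(hx)\quad\text{for }x\in E'\setminus E.\]
The first and third equalities of \eqref{eq:star} are then clear. Both sides of the second one are empty, because $A\cap B=\emptyset$.

\medskip
\underline{Step 2:} an extension such that $z\in a'E'$.

Choose $Y\in\Ecal$ containing $aE\cup\{z\}$. Lemma~\ref{lem:back} gives $a'$ such that $c(a'^{-1}y)=c(y)$ on $Y\setminus aE$. Set $E'=a'^{-1}Y$. The first equality of \eqref{eq:star} now holds on $E'$. Next, Lemma~\ref{lem:colouring}(2) gives $b'$ such that
\[ c(b'x)=c_A(hx)\cup c_B(a'x)\quad\text{for }x\in E'\setminus E.\]
Since $A$ and $B$ are disjoint, the two other equalities follow.

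\medskip
\underline{Step 3:} an extension such that $z\in b'E'$.

Choose $Y\in\Ecal$ containing $bE\cup\{z\}$. Lemma~\ref{lem:back} gives $b'$ such that $c(hb'^{-1}y)=c(y)$ on $Y\setminus bE$. Set $E'=b'^{-1}Y$. The third equality of \eqref{eq:star} now holds on $E'$. Next, Lemma~\ref{lem:colouring}(2) gives $a'$ such that
\[ c(a'x)=c_A(x)\cup c_B(b'x)\quad\text{for }x\in E'\setminus E,\]
and the two other equalities follow.

\medskip
Starting from $(1,1,E_0)$, we perform the three steps for each point of $D$ in turn, with distances less than $2^{-k-1}$ at the $k$-th extension. We obtain good triples $(a_k,b_k,E_k)$, and Lemma~\ref{lem:limit} applies to both sequences $(a_k)$ and $(b_k)$. Let $a$ and $b$ be the resulting elements. They satisfy \eqref{eq:star} on $\bigcup_kE_k$. If $x$ lies outside this union, then $x$, $ax$ and $bx$ have the empty colour by Lemma~\ref{lem:limit}. So does $hx$, because $h^{-1}D\subseteq\bigcup_kE_k$ by Step 1. Hence \eqref{eq:star} holds everywhere.
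\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For an ultrafilter $\Ucal$ on $\N$, set
\[ F_{\Ucal}=\bigcup_{A\in\Ucal}H_A.\]
This is a subgroup, since $H_A$ and $H_{A'}$ both lie in $H_{A\cap A'}$. We check the hypotheses of Lemma~\ref{lem:count}. Let $\pi$ be the permutation which exchanges $2k$ and $2k+1$ for every $k$. By Proposition~\ref{prop:permute}, there is $t\in G$ such that $c(tx)=\pi(c(x))$ for all $x$.

Let $A\subseteq\N$ be nonempty, let $n\in A$, and let $x$ be a point of colour $\{n\}$. Then $n$ belongs to $c_A(x)$ but not to $c_A(tx)$, so $t\notin H_A$. Thus each $F_{\Ucal}$ is proper.

The equality $c_{\pi(A)}(tx)=\pi(c_A(x))$ shows that $tH_At^{-1}=H_{\pi(A)}$ for every $A$. The ultrafilter $\Ucal$ contains either the set of even integers or the set of odd integers. Calling this set $A$, we have $A\cap\pi(A)=\emptyset$. Proposition~\ref{prop:product} then gives $\langle F_{\Ucal},t\rangle=G$.

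Finally, if $\Ucal\neq\Vcal$, there is a set $A\in\Ucal$ whose complement belongs to $\Vcal$. By Proposition~\ref{prop:product} again, $\langle F_{\Ucal},F_{\Vcal}\rangle=G$.

We obtain pairwise distinct maximal subgroups $M_{\Ucal}\supseteq F_{\Ucal}$. By Posp\'{\i}\v{s}il's theorem \cite{Pos37}, there are $2^{\cc}$ ultrafilters on $\N$, and the first assertion follows. All the groups $M_{\Ucal}$ contain $H_{\N}$. In the mobile case, $H_{\N}$ contains $\Gamma$ by Lemma~\ref{lem:colouring}(3), and it is dense by Proposition~\ref{prop:permute} applied to the identity permutation.
\end{proof}

\begin{remark}
Some hypothesis on $G$ is needed in Theorem~\ref{thm:general}. The Polish groups $\R$ and $\Q^{\N}$, with $\Q$ discrete, are abelian and divisible, so they have no maximal subgroup. The second one is a closed permutation group of a countable set.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

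A space $X$ is \emph{strongly locally homogeneous} if, for every $x\in X$ and every neighbourhood $N$ of $x$, the orbit of $x$ under the homeomorphisms supported in $N$ is a neighbourhood of $x$. The Cantor set and all manifolds have this property. Items (1) and (2) of Theorem~\ref{thm:main} are therefore special cases of the following result.

\begin{proposition}\label{prop:homeo}
Let $X$ be a nonempty locally compact Polish space without isolated points. If $X$ is strongly locally homogeneous, then the action of $\Homeo(X)$ on $X$ is mobile. In particular, $\Homeo(X)$ has exactly $2^{\cc}$ maximal subgroups.
\end{proposition}

\begin{proof}
The group $G=\Homeo(X)$ is Polish for the topology of uniform convergence on the one-point compactification of $X$, and it acts continuously on $X$. Let $U$, $E$ and $x$ be as in Definition~\ref{def:mobile}. If $N$ is a small enough neighbourhood of $x$, then every homeomorphism supported in $N$ belongs to $U\cap G_E$. We conclude by Remark~\ref{rem:mobile}.
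\end{proof}

For the next two items, we use flows.

\begin{lemma}\label{lem:flows}
Let $G$ be a Polish group acting continuously on a smooth manifold $M$. Suppose that, for every finite set $E$ and every $x\notin E$, the space $T_xM$ is spanned by the values of smooth vector fields whose flows are given by continuous one-parameter subgroups of $G_E$. Then the action is mobile.
\end{lemma}

\begin{proof}
Choose such flows $\varphi_1^t,\ldots,\varphi_m^t$ whose velocities at $x$ form a basis of $T_xM$. The map $(t_1,\ldots,t_m)\mapsto\varphi_1^{t_1}\cdots\varphi_m^{t_m}x$ is a local diffeomorphism at the origin. For small $t_i$, the element $\varphi_1^{t_1}\cdots\varphi_m^{t_m}$ belongs to $U\cap G_E$. Hence Remark~\ref{rem:mobile} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}, it suffices to exhibit a suitable action in each remaining case.

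(3). These groups are Polish for the $C^r$ or the $C^\infty$ topology. By Lemma~\ref{lem:flows}, it is enough to span $T_xM$ by smooth vector fields which preserve the given structure and are supported in an arbitrarily small neighbourhood of $x$. This is clear for $\Diff^r(M)$. In the symplectic and contact cases, we take the field of a Hamiltonian with small support and with prescribed $1$-jet at $x$. For a volume form, we take coordinates in which the form is standard and we use the fields $(\partial_j\psi)\partial_i-(\partial_i\psi)\partial_j$, where $i\neq j$ and $\psi$ has small support.

(4). The group of holomorphic automorphisms is closed in $\Homeo(\C^n)$, hence Polish. Let $E$ be finite and let $x\notin E$. Let $v\neq0$ be a vector which lies on none of the lines $\C(x-e)$, $e\in E$. Since $n\geq2$, such vectors span $\C^n$ over $\R$. Choose a linear form $\ell$ with $\ell(v)=0$ and $\ell(x)\notin\ell(E)$, and a polynomial $p$ which vanishes on $\ell(E)$ and equals $1$ at $\ell(x)$. The flow $z\mapsto z+t\,p(\ell(z))v$ fixes $E$ pointwise and has velocity $v$ at $x$. So Lemma~\ref{lem:flows} applies.

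(5). The automorphism group $G$ of the structure is a closed subgroup of the symmetric group. By the Ryll-Nardzewski theorem (see \cite{Cam90}), it has finitely many orbits on $k$-tuples for each $k$. Thus $G_E$ has finitely many orbits for every finite set $E$, and the action has finite closures.
\end{proof}

\begin{remark}
By Stone duality, $\Homeo(2^{\N})$ is the automorphism group of the countable atomless Boolean algebra, which is $\omega$-categorical. So item (5) also implies item (1).
\end{remark}

\subsection{Non-isomorphic maximal subgroups}

A subgroup $L$ of $\Homeo(2^{\N})$ is \emph{locally dense} if, for every open set $V$ and every $x\in V$, the orbit of $x$ under the elements of $L$ supported in $V$ is dense in a neighbourhood of $x$. Rubin's theorem \cite{Rub89} states that every isomorphism between two locally dense subgroups is the conjugation by a homeomorphism.

\begin{proof}[Proof of Corollary~\ref{cor:cantor}]
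We carry out the above construction for $G=\Homeo(2^{\N})$, taking for $\Gamma$ the given countable subgroup and for $\Bcal$ the family of all nonempty clopen sets. We get $2^{\cc}$ dense maximal subgroups $M_{\Ucal}$, which contain $H_{\N}$ and hence $\Gamma$.

Let $V$ be a nonempty clopen set. The restriction of $c$ to $V$ satisfies \eqref{eq:generic} for the action of $\Homeo(V)$ and the nonempty clopen subsets of $V$. By Proposition~\ref{prop:permute}, the homeomorphisms of $V$ that preserve $c$ are dense in $\Homeo(V)$, so their orbits are dense in $V$. Extended by the identity, they belong to $H_{\N}$. Thus every $M_{\Ucal}$ is locally dense.

By Rubin's theorem, an isomorphism class contains at most $\cc$ of the groups $M_{\Ucal}$. These groups therefore fall into $2^{\cc}$ classes.
\end{proof}

\section{Maximal subgroups of connected Lie groups}\label{section:Lie}

\subsection{In the solvable case, maximal subgroups are closed}

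\begin{proof}[Proof of Theorem~\ref{thm:Lie}(1)]
Let $M$ be a maximal subgroup of $G$. Replacing $M$ by its preimage in the universal cover, we may assume that $G$ is simply connected. The derived subgroups $G'$ and $G''$ are then closed, $G'$ is nilpotent, and $G'/G''$ is a real vector space.

Being generated by one-parameter subgroups, $G$ has no quotient of prime order. So $M$ is not normal. It follows that $G'\not\subseteq M$ and that $G=G'M$. If $M$ did not contain $G''$, we would have $G=G''M$ and $G'=G''(M\cap G')$. This would force $G'\subseteq M$, because no proper subgroup of a nilpotent group maps onto its abelianization. Hence $G''\subseteq M$. Dividing by $G''$, we may assume that $V=G'$ is a real vector space.

Let $\rho\colon G\to\GL(V)$ be the action by conjugation. Its image is abelian. The subgroup $W=M\cap V$ is normalized by $M$ and by $V$, hence by $G$. The $\Z[G]$-module $V/W$ is simple: if $W'$ is an invariant subgroup with $W\subsetneq W'\subseteq V$, then $G=W'M$, whence $V=W'$. Moreover, $G$ acts nontrivially on $V/W$, for otherwise $V$ would normalize $M$. So there is $m\in M$ such that $e=\rho(m)-1$ is nonzero on $V/W$. By Schur's lemma, $e$ is injective on $V/W$, that is,
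\begin{equation}\label{eq:schur}
e^{-1}(W)=W.
\end{equation}

Let $I$ be the additive subgroup of $\End(V)$ generated by all $\rho(g)-1$, and let $I_{\R}$ be its real span. We claim that $I=I_{\R}$. As $G$ is connected, the images of the differentials of $g\mapsto\rho(g)-1$ span $I_{\R}$. Hence, for some $k$, the map
\[ G^k\to I_{\R},\qquad (g_1,\ldots,g_k)\mapsto\sum_i(\rho(g_i)-1)\]
is a submersion at some point. The subgroup $I$ thus has nonempty interior in $I_{\R}$, which proves the claim.

Now let $w\in W$ and $r\in\R$. Since $re\in I$ and $IW\subseteq W$, we have $e(rw)=(re)w\in W$. By \eqref{eq:schur}, $rw\in W$. So $W$ is a vector subspace of $V$, and in particular it is closed.

It remains to observe that $M=\{g\in G\mid gmg^{-1}m^{-1}\in W\}$. Indeed, write $g=vm'$ with $v\in V$ and $m'\in M$. The commutator of $m'$ and $m$ lies in $M\cap V=W$, so that $gmg^{-1}m^{-1}\equiv-e(v)$ modulo $W$. By \eqref{eq:schur}, this element belongs to $W$ if and only if $v\in W$, that is, if and only if $g\in M$. Therefore $M$ is closed.
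\end{proof}

\subsection{The non-solvable case}

A non-solvable connected Lie group maps onto the adjoint group $S$ of a simple real Lie algebra $\mathfrak s$. Maximal subgroups pull back under surjections, so it suffices to treat $S$. Recall that $S$ is simple as an abstract group. Let $\bS$ be the identity component of the complex algebraic group $\Aut(\mathfrak s\otimes\C)$. It is semisimple and contains $S$ as a Zariski dense subgroup. After choosing a basis of $\mathfrak s$, we have $\bS\subseteq\SL_m(\C)$, and $S$ consists of real matrices.

The colourings will be replaced by non-archimedean absolute values on $\C$. Kallman \cite{Kal00} used these to make matrix groups act on countable sets. We shall pass from one absolute value to another along rational curves. By a \emph{rational path}, we mean a matrix $\gamma(t)$ with entries in $\R(t)$, without real poles, such that $\gamma(0)=1$ and $\gamma(\R)\subseteq S$.

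\begin{lemma}\label{lem:paths}
Every element of $S$ is of the form $\gamma(1)$ for a rational path $\gamma$.
\end{lemma}

\begin{proof}
Products, inverses and conjugates of rational paths are rational paths. So the elements $\gamma(1)$ form a normal subgroup of $S$, and we only need to see that it is nontrivial. A maximal compact subgroup of $S$ has positive dimension. Hence there is a nontrivial continuous homomorphism $\SO(2)\to S$, and its entries are polynomials in $\cos\theta$ and $\sin\theta$. Substituting $(1-t^2)/(1+t^2)$ and $2t/(1+t^2)$ for these, we get a nonconstant rational path. After rescaling $t$, it satisfies $\gamma(1)\neq1$.
\end{proof}

Let $\C_5$ be the completion of an algebraic closure of $\Q_5$. It is an algebraically closed field of cardinality $\cc$. Choose transcendence bases $(x_i)_{i\in I}$ of $\R$ and $(u_i)_{i\in I}$ of $\C_5$ over $\Q$, where $I$ has cardinality $\cc$. Multiplying each $u_i$ by a rational number, we may assume that $|u_i|>1$. For every subset $J\subseteq I$, there is a field isomorphism $\C\to\C_5$ which sends $x_i$ to $u_i^{-1}$ if $i\in J$ and to $u_i$ otherwise.

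We denote by $|\cdot|_J$ the absolute value that this isomorphism induces on $\C$, and we call \emph{$J$-topology} the corresponding topology on $\C$ or on $\bS$. Note that $\R$ is dense in $\C$ for the $J$-topology. Indeed, its closure is a subfield which contains a copy of $\Q_5$, hence a square root of $-1$. We set
\[ K_J=\{g\in\bS\mid |g_{kl}|_J\leq1\text{ for all }k,l\}\qquad\text{and}\qquad F_J=K_J\cap S.\]
Then $K_J$ is a subgroup of $\bS$, open for the $J$-topology.

\begin{lemma}\label{lem:two}
If $J\neq J'$, then $\langle F_J,F_{J'}\rangle=S$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that there is an index $i\in J\setminus J'$. The real numbers $\tau_k=x_i^k/(1+x_i^k)$ tend to $0$ in the $J$-topology and to $1$ in the $J'$-topology. Let $g\in S$, and write $g=\gamma(1)$ as in Lemma~\ref{lem:paths}. Then $\gamma(\tau_k)$ tends to $1$ in the $J$-topology and to $g$ in the $J'$-topology. For large $k$, we thus have $\gamma(\tau_k)\in F_J$ and $g\gamma(\tau_k)^{-1}\in F_{J'}$.
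\end{proof}

The contraction of root subgroups in the next proof is the one that underlies Tits' theorem on unbounded open subgroups (see \cite{Pra82}).

\begin{lemma}\label{lem:one}
For every $J$, there is an element $t\in S\setminus F_J$ such that $\langle F_J,t\rangle=S$.
\end{lemma}

\begin{proof}
All topological notions in this proof refer to the $J$-topology, unless the Zariski topology is named. We first show that $S$ is dense in $\bS$. Since $\R$ is dense in $\C$, the closure of $S$ contains $\gamma(z)$ for every rational path $\gamma$ and every $z\in\C$ which is not a pole. These elements form irreducible curves through the identity, so the group that they generate is Zariski closed \cite[Proposition 7.5]{Hum75}. This group contains $S$ by Lemma~\ref{lem:paths}, and it is therefore equal to $\bS$.

Next, choose a maximal torus of $\bS$ and a cocharacter $\lambda$ such that $\langle\alpha,\lambda\rangle\neq0$ for every root $\alpha$. Set $a=\lambda(5)$. If $y_\alpha\colon\C\to\bS$ parametrizes the root subgroup of $\alpha$, then
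\[ a^ky_\alpha(z)a^{-k}=y_\alpha\bigl(5^{k\langle\alpha,\lambda\rangle}z\bigr).\]
For fixed $z$, this element belongs to $K_J$ for a suitable $k\in\Z$. So $\langle K_J,a\rangle$ contains all root subgroups, and it equals $\bS$. On the other hand, $K_J\neq\bS$, since some entry of $y_\alpha(z)$ is a nonconstant polynomial in $z$. Hence $a\notin K_J$.

By density, there is an element $t\in S\cap aK_J$, and $t\notin F_J$. Set $L=\langle F_J,t\rangle$. As $F_J$ is dense in the open subgroup $K_J$, the closure of $L$ contains $K_J$ and $a$. Thus $L$ is dense in $\bS$. Given $g\in S$, we can therefore find $l\in L\cap gK_J$. Then $g^{-1}l\in K_J\cap S=F_J$, and so $g\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}(2)]
By Lemmas~\ref{lem:two} and~\ref{lem:one}, the family $(F_J)_{J\subseteq I}$ satisfies the hypotheses of Lemma~\ref{lem:count}. Hence $S$, and therefore $G$, has at least $2^{\cc}$ maximal subgroups. Since $G$ has cardinality $\cc$, it has exactly that many.
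\end{proof}

\begin{thebibliography}{DNT86}

\bibitem[BEP26]{BEP} S.~Bardyla, L.~Elliott and Y.~P\'eresse, \emph{Maximal subgroups of homeomorphism groups}, preprint (2026), arXiv:2608.28211.

\bibitem[Ben72]{Ben72} R.~Bennett, \emph{Countable dense homogeneous spaces}, Fund. Math. \textbf{74} (1972), 189--194.

\bibitem[Cam90]{Cam90} P.~J.~Cameron, \emph{Oligomorphic permutation groups}, London Math. Soc. Lecture Note Ser., vol.~152, Cambridge Univ. Press, 1990.

\bibitem[DNT86]{DNT86} J.~D.~Dixon, P.~M.~Neumann and S.~Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. \textbf{18} (1986), 580--586.

\bibitem[GM16]{GM16} T.~Gelander and C.~Meiri, \emph{Maximal subgroups of $\SL(n,\Z)$}, Transform. Groups \textbf{21} (2016), 1063--1078.

\bibitem[Hum75]{Hum75} J.~E.~Humphreys, \emph{Linear algebraic groups}, Grad. Texts in Math., vol.~21, Springer, 1975.

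\bibitem[Kal00]{Kal00} R.~R.~Kallman, \emph{Every reasonably sized matrix group is a subgroup of $S_\infty$}, Fund. Math. \textbf{164} (2000), 35--40.

\bibitem[Mac92]{Mac92} H.~D.~Macpherson, \emph{Maximal subgroups of infinite-dimensional general linear groups}, J. Austral. Math. Soc. Ser. A \textbf{53} (1992), 338--351.

\bibitem[MN90]{MN90} H.~D.~Macpherson and P.~M.~Neumann, \emph{Subgroups of infinite symmetric groups}, J. London Math. Soc. (2) \textbf{42} (1990), 64--84.

\bibitem[MS81]{MS81} G.~A.~Margulis and G.~A.~Soifer, \emph{Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra \textbf{69} (1981), 1--23.

\bibitem[Neu76]{Neu76} P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem[Pos37]{Pos37} B.~Posp\'{\i}\v{s}il, \emph{Remark on bicompact spaces}, Ann. of Math. (2) \textbf{38} (1937), 845--846.

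\bibitem[Pra82]{Pra82} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem[Ric67]{Ric67} F.~Richman, \emph{Maximal subgroups of infinite symmetric groups}, Canad. Math. Bull. \textbf{10} (1967), 375--381.

\bibitem[Rub89]{Rub89} M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\end{thebibliography}

\end{document}
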